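\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\per}{\mathrm{per}}

\begin{document}
\begin{center}
{\Large\bf Limiting temperature and thermal spectra\\ from the clustering of color sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent{\bf Abstract}

The temperature used in string percolation rests on a postulated distribution of the string tension. We remove this postulate and derive the asymptotic slope of the Schwinger spectrum from the random positions and $SU(N_c)$ charges of the strings. Finite clusters have a limiting temperature, valid at all densities, which we give in closed form. At fixed density the spectrum has no thermal tail. It acquires one when the density fluctuates between events with an exponential tail. Above a temperature that does not depend on these fluctuations, the thermal tail is emitted by the percolating cluster. It then obeys an exact Stefan--Boltzmann law, with a gluon temperature $3^{1/4}$ times that of quarks.

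\newpage

It has been suggested that the thermal appearance of particle production originates in the strong color fields formed at the start of a collision \cite{KT}. In this picture the Hagedorn temperature \cite{Hag} is the highest one that confined matter can reach. Dias de Deus and Pajares \cite{DP} brought the idea to string percolation, where strings are discs of area $S_1=\pi r_0^2$ in the transverse plane and overlapping discs form clusters \cite{ABFP,BP}. For $\eta$ strings per area $S_1$ they obtained
\begin{equation}
T^2=\frac{\langle p_T^2\rangle_1}{2F(\eta)},\qquad F(\eta)=\sqrt{\frac{1-e^{-\eta}}{\eta}},
\label{old}
\end{equation}
where $\langle p_T^2\rangle_1$ refers to a single string.

Two assumptions enter this result and its interpretation. Following Bialas \cite{Bia}, the square root of the tension is taken to be Gaussian. The value of (\ref{old}) at the percolation threshold $\eta_c\simeq1.13$ is then identified with the Hagedorn temperature. Equation (\ref{old}) remains the basis of the thermodynamics of the model \cite{Rep,PSS}. It has been extended to interacting strings \cite{RDP}, to finite systems \cite{Tex} and to $q$-Gaussian fluctuations \cite{qG}, always with the distribution of the tension as an input. Other origins of a thermal shape have been proposed, such as oscillating fields \cite{Flo} and quantum fluctuations of one string \cite{SR}. The clustering of randomly colored strings, however, generates its own distribution of tensions. To our knowledge the temperature that follows from it has not been computed.

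In this paper we compute it exactly. We show that a limiting temperature exists, Eq.~(\ref{TH}), instead of assuming one. We also determine when the spectrum is thermal and find the law that replaces (\ref{old}), Eqs.~(\ref{main}) and (\ref{SB}). The random addition of charges goes back to color ropes \cite{BNK}, and its Gaussian limit is familiar from the color glass condensate (CGC) \cite{JV}. The geometry that controls the finite clusters is related to Alexander's finding that they become compressed and round at high density \cite{Ale}.

We measure lengths in units of $r_0$ and areas in units of $S_1$, and work in the thermodynamic limit. The centers of the strings form a Poisson process of density $\eta$. Each string carries an independent classical charge $q_i$, a bounded, nonzero, traceless Hermitian $N_c\times N_c$ matrix. We only require its distribution to be invariant under color rotations and under $q\to-q$. A cluster of $N$ strings and area $s$ has the uniform field
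\begin{equation}
gE=\kappa Y,\qquad Y=\frac{1}{\sqrt s}\sum_{i=1}^N q_i ,
\label{rule}
\end{equation}
where $\kappa$ fixes the field of one string. The mean square of (\ref{rule}) is $N/s$ times that of one string, which is the cluster rule of \cite{DP}. We adopt (\ref{rule}) as that rule before the color average is taken. The alternative rule, in which each overlap decays separately, is treated at the end.

The Schwinger rate is governed by the eigenvalues $\lambda_w$ of $Y$ in the representation of the produced parton \cite{Nay}. For quarks these are the eigenvalues of $Y$, and for gluons their differences. Keeping the leading exponential, as in \cite{DP}, the spectrum per unit area is proportional to
\begin{equation}
f(p)=\Big\langle\sum_w|\lambda_w|\exp\Big(-\frac{\pi p^2}{\kappa|\lambda_w|}\Big)\Big\rangle .
\label{spec}
\end{equation}
Here $p$ is the transverse mass and $Y$ is the field at the origin, which vanishes if the origin is not covered. We write $f=f_\fin+f_\per$, according to whether the origin lies in a finite cluster or in the percolating one. A spectrum will be called thermal, with temperature $T$, if it behaves as $\exp[-p/T+o(p)]$ at large $p$.

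Let us first reduce (\ref{spec}) to a problem about one component of the field. Put $h=\mathrm{diag}(1,0,\dots,0)$ for quarks and $h=\mathrm{diag}(1,-1,0,\dots,0)$ for gluons, and define
\begin{equation}
X=\Tr hY,\qquad \xi=\Tr hq,\qquad \phi(y)=\langle\cosh y\xi\rangle,\qquad v=\langle\xi^2\rangle .
\end{equation}
We normalize $\kappa$ so that $|\xi|\le1$. The function $\phi$ has nonnegative Taylor coefficients, and $\phi(y)\le e^{y^2/2}$. For $\theta>0$ we also define
\begin{equation}
M(\theta)=\langle e^{\theta X}\rangle,\qquad T(\theta)=\sqrt{\frac{\kappa}{4\pi\theta}} .
\end{equation}

The largest $|\lambda_w|$ is the norm $\Lambda=\max_{U,\pm}\pm\Tr(UhU^\dagger Y)$, where $U$ runs over $SU(N_c)$. In particular $\Lambda\ge X$. By compactness, for each $\epsilon>0$ there are finitely many of these linear forms whose maximum is at least $(1-\epsilon)\Lambda$ for every $Y$. Each of them is distributed as $X$. Hence $\langle\Lambda e^{\theta\Lambda}\rangle\le C\,M(\theta')$ whenever $\theta'>\theta$. Since $\pi p^2/(\kappa\Lambda)+\theta\Lambda\ge p/T(\theta)$, we get
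\begin{equation}
f(p)\le C\,M(\theta')\,e^{-p/T(\theta)},\qquad\theta'>\theta,
\label{up}
\end{equation}
with $C$ independent of $p$ and of the density. On the other hand, each term of (\ref{spec}) increases with $|\lambda_w|$, so that
\begin{equation}
f(p)\ge t\,e^{-\pi p^2/\kappa t}\,P(X\ge t)\qquad\text{for all }t>0 .
\label{low}
\end{equation}
Choosing $t=p\sqrt{\pi/\kappa\theta}$ shows that a tail $P(X\ge t)\ge e^{-\theta t-o(t)}$ implies $f(p)\ge e^{-p/T(\theta)-o(p)}$. The colors are independent of the positions, so both bounds hold separately for $f_\fin$ and $f_\per$. The averages are then restricted to the corresponding configurations, and we denote them by $M_\fin$, $P_\fin$, $M_\per$ and $P_\per$.

Consider the percolating cluster, which is unique when it exists \cite{MR}. Its field is defined by applying (\ref{rule}) to its part inside a growing box. Let $P_1$ and $P_2$ be the probabilities that it has a center within distance $1$ and $2$ of the origin. It covers a fraction $P_1$ of the plane. A string belongs to it with probability $P_2$, because the other strings still form a Poisson process. By the ergodic theorem $N/s$ tends to $\nu=\eta P_2/P_1$. A disc of radius $2$ can be covered by seven unit discs, so $P_1\le P_2\le\min(1,7P_1)$, and
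\begin{equation}
\eta\le\nu\le\min(7\eta,\ \eta/P_1).
\label{nu}
\end{equation}
The probability $P_1$ increases with $\eta$, and we shall see that it tends to one. By the central limit theorem $Y$ is a Gaussian matrix and $X$ has variance $v\nu$. Therefore
\begin{equation}
M_\per(\eta,\theta)=P_1\,e^{v\nu\theta^2/2},\qquad
\lim_{\eta\to\infty}\frac{\ln M_\per}{\eta}=\frac{v\theta^2}{2}.
\label{Mper}
\end{equation}

Thus the Gaussian variable is the field itself, whereas (\ref{old}) requires it to be the square root of the field. The finite set of linear forms used above gives $\ln P_\per(\Lambda\ge t)\simeq-t^2/2v\nu$. At a fixed density above threshold, minimizing $\pi p^2/\kappa t+t^2/2v\nu$ then gives
\begin{equation}
\ln f_\per(p)\simeq-\frac32\left(\frac{\pi^2p^4}{\kappa^2v\nu}\right)^{1/3},\qquad p\to\infty,
\label{43}
\end{equation}
which is not thermal.

Let us now turn to the finite clusters. After averaging over colors,
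\begin{equation}
M_\fin(\eta,\theta)=\big\langle\phi(\theta/\sqrt s)^N\big\rangle_\fin .
\end{equation}
We shall prove that $M_\fin$ is bounded on every bounded interval of $\eta$, the threshold included, and that
\begin{equation}
\lim_{\eta\to\infty}\frac{\ln M_\fin}{\eta}=D(\theta)\equiv\max_{R\ge1}D_R(\theta),
\label{Mfin}
\end{equation}
where
\begin{equation}
D_R(\theta)=(R-1)^2\big[\phi(\theta/R)-1\big]-4R .
\label{DR}
\end{equation}
The first term is the gain from a round droplet of radius $R$ with partly aligned colors. The second is the cost of the empty ring that isolates it. The first term is at most $\phi(\theta)-1$, so the maximum exists, and $D\ge D_1=-4$.

For the upper bound, divide the plane into square cells of diameter $\epsilon<1/2$ and area $\alpha$. Let $A$ be the union of the $m$ cells that contain centers of the cluster at the origin, and write its area as $u^2=m\alpha$. These cells are linked to one another and to the origin by steps of bounded length. There are therefore at most $K^m$ possible sets $A$, with $K$ depending only on $\epsilon$.

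Every point of $A$ is within $\epsilon$ of a center of the cluster. It follows that the cluster covers the $(1-\epsilon)$-neighborhood of $A$. It also follows that every center in the $(2-\epsilon)$-neighborhood of $A$ belongs to the cluster. Hence $N$ is the total number of centers in $A$, and the rest of the larger neighborhood is empty. By the Brunn--Minkowski inequality \cite{Gar}, the $d$-neighborhood of a set of area $u^2$ has area at least $(u+d)^2$ in our units. So $\sqrt s\ge u+1-\epsilon$, and the empty region has area at least $(u+2-\epsilon)^2-u^2$. Poisson numbers in disjoint regions are independent, so a given $A$ contributes to $M_\fin$ at most
\begin{equation}
\exp\Big\{\eta\Big[u^2\phi\Big(\frac{\theta}{u+1-\epsilon}\Big)-(u+2-\epsilon)^2\Big]\Big\}\le e^{\eta D^{(\epsilon)}} .
\label{small}
\end{equation}
Here $D^{(\epsilon)}$ is the maximum of the square bracket over $u\ge0$. The bracket is continuous and tends to $-\infty$ at large $u$, uniformly in $\epsilon$. At $\epsilon=0$ it equals $D_{u+1}(\theta)$. Hence $D^{(\epsilon)}\to D(\theta)$ as $\epsilon\to0$.

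We use (\ref{small}) for the finitely many sets with $m<m_0$, where $m_0\alpha\ge\theta^2$. For $m\ge m_0$ we use $s\ge u^2$, which bounds the weight $\phi^N$ by $\exp(\theta^2N/2u^2)$. Put $L=4\eta+(2/\alpha)\ln2K$. If $N\le Lu^2$, the weight is at most $e^{\theta^2L/2}$. If $N>Lu^2$, it is at most $e^{N/2}\le e^{N-Lu^2/2}$. For a given $A$ the Poisson average of $e^N$ is $e^{(e-1)\eta u^2}$, and $e-1<7/4$. The second case therefore contributes at most $\sum_{m\ge m_0}2^{-m}e^{-\eta\alpha m/4}$. Altogether,
\begin{equation}
M_\fin\le C(m_0,\epsilon)\,e^{\eta D^{(\epsilon)}}+e^{\theta^2L/2}\,\Pi(m_0)+e^{-\eta\alpha m_0/4},
\label{three}
\end{equation}
where $\Pi(m_0)$ is the probability that the origin lies in a finite cluster with $m\ge m_0$. Since $\Pi\le1$, this proves boundedness on bounded intervals of $\eta$.

At large $\eta$ we estimate $\Pi$ by a Peierls argument. The outer boundary of a finite cluster is connected, and no center lies at distance less than $1$ from it. The $\ell$ cells that it meets are thus empty, and connected through sides or corners. They fit in a block of $\ell\times\ell$ cells which contains the cluster, so $m\le\ell^2$. This block contains the origin, so there are at most $K_1^\ell$ such sets of cells for some constant $K_1$. As soon as $K_1e^{-\alpha\eta/2}\le1/2$,
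\begin{equation}
\Pi(m_0)\le\sum_{\ell\ge\sqrt{m_0}}\big(K_1e^{-\alpha\eta}\big)^\ell\le e^{-\alpha\eta\sqrt{m_0}/2}.
\label{peierls}
\end{equation}
For $m_0=1$ this gives $P_1=1-e^{-\eta}-\Pi(1)\to1$, as used in (\ref{Mper}). For $m_0$ large enough and fixed, the last two terms of (\ref{three}) are $O(e^{-4\eta})$, and hence $O(e^{\eta D})$. Letting $\eta\to\infty$ and then $\epsilon\to0$ gives the upper bound in (\ref{Mfin}).

For the lower bound, fix $R>1$ and put $y=\theta/R$. Require that no center lie at a distance between $R-1$ and $R+1$ from the origin. This has probability $e^{-4R\eta}$. Divide the inner disc into finitely many pieces of diameter less than $1$. If all the pieces are occupied, the inner strings form an isolated cluster that covers the origin and has $s\le R^2$. Then $X\ge Z/R$ whenever $Z\ge0$, where $Z=\sum\xi_i$ is the sum over the inner strings.

Now reweight the inner configurations by $e^{yZ}$, whose mean is $\exp\{\eta(R-1)^2[\phi(y)-1]\}$. In the reweighted ensemble the centers are Poisson with density $\eta\phi(y)$. The variable $Z/R$ has variance $O(\eta)$ and mean $\chi\eta$, with $\chi=(R-1)^2\phi'(y)/R>0$. For any $0<\epsilon<\chi$, the probability that all pieces are occupied and that $|Z/R-\chi\eta|\le\epsilon\eta$ therefore tends to one. Undoing the reweighting, we have for all large $\eta$
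\begin{equation}
P_\fin\big(X\ge(\chi-\epsilon)\eta\big)\ge\tfrac12\exp\big\{\eta\,[D_R(\theta)-\theta(\chi+\epsilon)]\big\}.
\label{drop}
\end{equation}
It follows that $M_\fin\ge\frac12\exp\{\eta[D_R(\theta)-2\theta\epsilon]\}$, which completes the proof of (\ref{Mfin}).

The function $D$ is continuous, starts at $D(0)=-4$ and is unbounded. It increases strictly wherever $D>-4$, because there the maximum is attained at $R>1$. So it has a single zero $\theta_H$. For $\theta<\theta_H$, Eq.~(\ref{Mfin}) shows that $M_\fin$ is bounded uniformly in $\eta$, and (\ref{up}) then bounds the spectrum at all densities at once. Conversely, take $\theta=\theta_H$ in (\ref{drop}), with the maximizing $R$ and with $\eta=t/(\chi-\epsilon)$. This gives $P_\fin(X\ge t)\ge e^{-\theta_Ht-O(\epsilon)t}$, which we insert in (\ref{low}). Hence
\begin{equation}
\sup_\eta f_\fin(p)=e^{-p/T_H+o(p)} .
\label{env}
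\end{equation}
To find $\theta_H$, note that $D_R(\theta)\ge0$ means $(R-1)\sqrt{\phi(y)}\ge R+1$, with $\theta=yR$. Solving for $R$, we obtain
\begin{equation}
T_H=\sqrt{\frac{\kappa}{4\pi\theta_H}},\qquad
\theta_H=\min_{y>0}\ y\,\frac{\sqrt{\phi(y)}+1}{\sqrt{\phi(y)}-1}.
\label{TH}
\end{equation}
This is a limiting temperature in the sense of Hagedorn. No density, and no mixture of densities, makes the finite clusters hotter than $T_H$, and the bound cannot be lowered. Any hotter tail must come from the percolating cluster.

We now let the density vary from event to event, with a tail
\begin{equation}
a=-\lim_{\eta_1\to\infty}\frac{1}{\eta_1}\ln P(\eta\ge\eta_1),\qquad0\le a\le\infty .
\end{equation}
We assume only that this limit exists. A gamma distribution with mean $\bar\eta$ and relative variance $1/k$ has $a=k/\bar\eta$, and gives a negative binomial number of strings. Gamma distributions have long been used in string percolation for the cluster size \cite{DFPU}. For $0<a<\infty$, define $\theta_\fin$ and $\theta_\per$ by
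\begin{equation}
D(\theta_\fin)=a,\qquad \tfrac12v\,\theta_\per^2=a .
\label{thetas}
\end{equation}

The average of $e^{a'\eta}$ is finite for $a'<a$. By (\ref{nu}), (\ref{Mper}) and (\ref{Mfin}), the event averages of $M_\fin$ and $M_\per$ are therefore finite for $\theta<\theta_\fin$ and $\theta<\theta_\per$, respectively. Equation (\ref{up}) gives the corresponding upper bounds on the spectra.

The lower bounds match. For finite clusters, keep the events with $\eta_1\le\eta<(1+\epsilon)\eta_1$, which have probability $e^{-a\eta_1+o(\eta_1)}$. Apply (\ref{drop}) with $\theta=\theta_\fin$, the maximizing $R$ and $t=(\chi-\epsilon)\eta_1$. The terms $a\eta_1$ cancel, leaving $P_\fin(X\ge t)\ge e^{-\theta_\fin t-O(\epsilon)t}$. For the percolating cluster, keep the events with $\eta\ge\eta_1=t/v\theta$. In these events $\nu\ge\eta_1$, so
\begin{equation}
\ln P_\per(X\ge t)\ge-a\eta_1-\frac{t^2}{2v\eta_1}-o(t)=-\Big(\frac{a}{v\theta}+\frac\theta2\Big)t-o(t).
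\label{perlow}
\end{equation}
At $\theta=\theta_\per$ the bracket equals $\theta_\per$. Using (\ref{low}), we conclude that both parts of the spectrum are thermal, with temperatures $T(\theta_\fin)$ and $T(\theta_\per)$. The total spectrum has the larger of the two,
\begin{equation}
T=\sqrt{\frac{\kappa}{4\pi\theta}},\qquad\text{where}\quad\max\Big\{D(\theta),\ \tfrac12v\theta^2\Big\}=a .
\label{main}
\end{equation}

If $a=\infty$, then $M$ is finite for every $\theta$ and the spectrum falls faster than any exponential. This includes the case of fixed density, for which (\ref{old}) was proposed. If $a=0$, we may take $\theta$ arbitrarily small in (\ref{perlow}), and the spectrum falls more slowly than any exponential. The spectrum is therefore thermal if and only if $0<a<\infty$.

The two branches of (\ref{main}) cross exactly once. Indeed, each $D_R(\theta)/\theta^2$ is strictly increasing, because $\phi$ has nonnegative Taylor coefficients. Since $\phi$ grows exponentially, $D(\theta)/\theta^2$ increases from $-\infty$ to $+\infty$. The condition $D_R(\theta)\ge v\theta^2/2$ is quadratic in $R$ at fixed $y=\theta/R$, and its solution locates the crossing at
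\begin{equation}
\theta_\times=\min_{y>0}\ y\,\frac{b+2+\sqrt{4b+4+bc}}{b-c},\qquad b=\phi(y)-1,\quad c=\tfrac12vy^2 .
\label{cross}
\end{equation}
The temperature $T_\times=T(\theta_\times)$ lies below $T_H$ and does not depend on the distribution of $\eta$. For $T<T_\times$ the tail is emitted by finite clusters, and for $T>T_\times$ by the percolating one. In each case the other contribution is exponentially smaller in $p$. The curve $T(a)$ has a kink at $a_\times=v\theta_\times^2/2$. This follows from $\theta\,\partial_\theta D_R\ge2D_R+8R$, which shows that the two branches meet with different slopes.

For $a<a_\times$, Eq.~(\ref{main}) reduces to $T^4=\kappa^2v/(32\pi^2a)$. For the gamma distribution this reads
\begin{equation}
T^4=\frac{\kappa^2v}{32\pi^2}\,\frac{\bar\eta}{k},\qquad\bar\eta>\frac{k}{a_\times}.
\label{SB}
\end{equation}
By (\ref{rule}), a cluster has on average the field energy of its $N$ strings, so the mean energy density is proportional to $\bar\eta$. At fixed $k$, Eq.~(\ref{SB}) is thus a Stefan--Boltzmann law, and it is exact in the whole stated range.

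Color invariance makes $v$ proportional to the squared norm of the traceless part of $h$. This is $(N_c-1)/N_c$ for quarks and $2$ for gluons. When both spectra are on the percolating branch,
\begin{equation}
\frac{T_g}{T_q}=\Big(\frac{2N_c}{N_c-1}\Big)^{1/4}=3^{1/4}\quad\text{for }N_c=3,
\end{equation}
whatever the charges of the strings. The two species have different slopes, so these thermal tails do not describe a system in equilibrium.

As an example take triplet strings, $q=\pm(zz^\dagger-\frac13)$, with $z$ a random unit vector in $\mathbb C^3$. The numbers $|z_j|^2$ are uniform on a triangle. Hence $|z_1|^2$ has density $2(1-x)$ on $[0,1]$, and $|z_1|^2-|z_2|^2$ has density $1-|x|$ on $[-1,1]$. This gives
\begin{equation}
\phi_q(y)=\frac{2}{y^2}\Big[\cosh\frac{2y}{3}-\cosh\frac y3+y\sinh\frac y3\Big],\qquad
\phi_g(y)=\frac{2(\cosh y-1)}{y^2},
\end{equation}
with $v_q=1/18$ and $v_g=1/6$. The minimum in (\ref{TH}) is $\theta_H\simeq17.9$ for quarks (near $y=13$) and $10.7$ for gluons (near $y=7.5$). The minimum in (\ref{cross}) is $\theta_\times\simeq21.0$ for quarks (near $y=16.3$) and $12.9$ for gluons (near $y=9.7$). Thus $a_\times\simeq12$ and $14$, and (\ref{SB}) holds for both species at all $\bar\eta\ge\eta_c$ if $k\lesssim13$.

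For one triplet string, (\ref{spec}) gives $\langle p_T^2\rangle_1=5\kappa/9\pi$ for massless quarks. The quark temperature on the percolating branch is then
\begin{equation}
T^2=\frac{3}{40}\,\langle p_T^2\rangle_1\sqrt{\bar\eta/k},
\end{equation}
to be compared with the high density limit $\frac12\langle p_T^2\rangle_1\sqrt\eta$ of (\ref{old}). The power of the density found in \cite{DP} is confirmed, but the coefficient is different and depends on the fluctuations.

Gauss's law relates $\kappa$ to the energy per unit length of a string, $\sigma_1=\frac12\kappa\,\Tr q^2=\kappa/3$. With $\sigma_1=0.19$ GeV$^2$ we find $T_H\simeq50$ MeV for quarks and $65$ MeV for gluons. For $\bar\eta=\eta_c$ and $k=1$ we find $T_q\simeq90$ MeV and $T_g\simeq120$ MeV. These values lie below the lattice crossover temperature of about $155$ MeV. Moreover, $\eta_c$ appears neither in (\ref{TH}) nor in (\ref{cross}), because the tail is produced in rare events of high density. The clustering rule thus yields a limiting temperature and a hotter percolating phase, as envisaged in \cite{DP}, but it does not yield their identification of that temperature with the threshold.

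The same method applies if each overlap decays separately \cite{BP}, and then the positions need not be Poissonian. In this case $Y$ is the sum of the charges of the $n$ strings that cover the origin, so $M(\theta)=\langle\phi(\theta)^n\rangle$. Let $z_*$ be the radius of convergence of $\langle z^n\rangle$. If $M(\theta)$ diverges, then for every $\theta'>\theta$ we have $P(X\ge t)\ge e^{-\theta't}$ along a sequence $t\to\infty$. By (\ref{up}) and (\ref{low}), the smallest $T$ for which $f\le e^{-p/T+o(p)}$ is therefore $T(\theta)$, with
\begin{equation}
\phi(\theta)=z_* .
\end{equation}
Poisson strings and strings with a hard core both have $z_*=\infty$, and give no thermal tail. A fluctuating Poisson density has $z_*=1+a$, and for small $a$ we recover $v\theta^2/2\simeq a$. At high density the Stefan--Boltzmann law is thus common to both rules, while $T_H$ and $T_\times$ belong to the cluster rule.

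In the correspondence with the CGC, $Q_s^2$ is proportional to $\sqrt{\bar\eta}$ at high density. Equation (\ref{SB}) then gives $T\propto Q_s\,k^{-1/4}$, of the same form as $T=Q_s/2\pi$ in \cite{KT} but with a coefficient set by the fluctuations. The same factor enters the dependence on centrality and rapidity. With $N_A$ participants per nucleus, the powers $N_A^{1/12}$ in the fragmentation region and $N_A^{1/6}$ at central rapidity obtained in \cite{DP} follow from (\ref{SB}) if $k$ stays fixed. If instead the density is a sum of independent, identical gamma contributions, $k$ grows in proportion to $\bar\eta$. The asymptotic slope is then independent of their number.

All the temperatures derived here are asymptotic slopes of primary partons, with the thermodynamic limit taken first. Like the original calculation, ours uses classical color and constant fields, and leaves out hard scattering, screening and hadronization. A slope fitted to hadrons in a finite range of $p_T$ is sensitive to these effects and to the factors $e^{o(p)}$, and we make no claim about its value.

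\begin{thebibliography}{99}
\bibitem{KT} D. Kharzeev and K. Tuchin, Nucl. Phys. A 753 (2005) 316.
\bibitem{Hag} R. Hagedorn, Nuovo Cim. Suppl. 3 (1965) 147.
\bibitem{DP} J. Dias de Deus and C. Pajares, Phys. Lett. B 642 (2006) 455, hep-ph/0607101.
\bibitem{ABFP} N. Armesto, M. A. Braun, E. G. Ferreiro and C. Pajares, Phys. Rev. Lett. 77 (1996) 3736.
\bibitem{BP} M. A. Braun and C. Pajares, Eur. Phys. J. C 16 (2000) 349; M. A. Braun, F. del Moral and C. Pajares, Phys. Rev. C 65 (2002) 024907.
\bibitem{Bia} A. Bialas, Phys. Lett. B 466 (1999) 301.
\bibitem{Rep} M. A. Braun et al., Phys. Rep. 599 (2015) 1.
\bibitem{PSS} B. K. Srivastava, R. P. Scharenberg and C. Pajares, arXiv:2601.05139; C. Pajares, R. P. Scharenberg and B. K. Srivastava, arXiv:2609.15808.
\bibitem{RDP} J. E. Ram\'{\i}rez, B. D\'{\i}az and C. Pajares, Phys. Rev. D 103 (2021) 094029.
\bibitem{Tex} J. C. Texca Garc\'{\i}a et al., arXiv:2208.03769.
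\bibitem{qG} C. Pajares and J. E. Ram\'{\i}rez, Eur. Phys. J. A 59 (2023) 250; J. R. Alvarado Garc\'{\i}a et al., arXiv:2212.10656.
\bibitem{Flo} W. Florkowski, nucl-th/0309049.
\bibitem{SR} S. Steinke and J. Rafelski, nucl-th/0607066.
\bibitem{BNK} T. S. Bir\'o, H. B. Nielsen and J. Knoll, Nucl. Phys. B 245 (1984) 449.
\bibitem{JV} S. Jeon and R. Venugopalan, Phys. Rev. D 70 (2004) 105012.
\bibitem{Ale} K. S. Alexander, Probab. Theory Relat. Fields 97 (1993) 35; see also M. D. Penrose and X. Yang, arXiv:2209.14758.
\bibitem{Nay} G. C. Nayak and P. van Nieuwenhuizen, Phys. Rev. D 71 (2005) 125001; G. C. Nayak, Phys. Rev. D 72 (2005) 125010.
\bibitem{MR} R. Meester and R. Roy, {\it Continuum Percolation}, Cambridge University Press, 1996.
\bibitem{Gar} R. J. Gardner, Bull. Amer. Math. Soc. 39 (2002) 355.
\bibitem{DFPU} J. Dias de Deus, E. G. Ferreiro, C. Pajares and R. Ugoccioni, Eur. Phys. J. C 40 (2005) 229, hep-ph/0304068.
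\end{thebibliography}

\end{document}
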